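\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:meet}}
\newtheorem*{thmC}{Theorem~\ref{thm:cut}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\e}{\epsilon}
\newcommand{\Yh}{\widehat{Y}}
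\newcommand{\Lin}{L_{\mathrm{in}}}
\newcommand{\Lte}{L_{\mathrm{te}}}

\title[Surface decompositions in every Alexander grading]{Surface decompositions of the link surgeries spectral sequence in every Alexander grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grigsby and Wehrli proved that decomposing a sutured manifold along a surface disjoint from a framed link picks out the extremal summand of the link surgeries complex. We extend their theorem to all Alexander gradings and to links that meet the surface. The entire complex is an iterated mapping cone of link surgeries complexes of the cut-open manifold, taken with explicit sutures. If the link meets the surface, the extremal splitting can fail, and we replace it by a pair of filtered maps. As an application, the complex relating annular Khovanov homology to sutured Floer homology is assembled, in each annular grading, from complexes associated to balanced tangles.
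\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a framed link in a closed $3$--manifold $Y$. Ozsv\'ath and Szab\'o \cite{OS} arranged the Floer complexes of a cube of surgeries on $L$ into a filtered complex with homology $\widehat{HF}(Y)$. For a suitable $L$ in the double-branched cover of a link in $S^3$, the $E^2$ page is the reduced Khovanov homology of the mirror. Roberts \cite{Rob1} and Grigsby--Wehrli \cite{GW1,GW2} carried this over to annular links and balanced tangles. In the sutured version \cite{GW1}, every framed link $L$ in a balanced sutured manifold $(Y,\Gamma)$ has a filtered complex $X(L)$ with homology $SFH(Y,\Gamma)$.

The main theorem of \cite{GW3} describes the effect on $X(L)$ of decomposing $Y$ along a surface $S$. Suppose that $Y$ is strongly balanced, that $S$ is connected and satisfies Juh\'asz's condition on its boundary, and that $S\cap L=\emptyset$. Then the complex of the decomposed manifold is filtered quasi-isomorphic to the extremal Alexander summand of $X(L)$ \cite[Thm.~4.5]{GW3}. This leaves out all the other Alexander gradings, and all links that meet $S$. The purpose of the present paper is to treat both.

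Let $S$ be any properly embedded oriented surface without closed components. After an isotopy near its boundary, $S$ carries an \emph{ordered arc system} (Definition~\ref{def:arcs}). It consists of $n=m-\chi(S)$ arcs, where $\partial S$ crosses the sutures $2m$ times. Such a system determines $2^n$ systems of sutures $\Gamma_J$ on the cut-open manifold $Y'$, indexed by the subsets $J$ of $[n]=\{1,\dots,n\}$. They differ only on the two copies of $S$, and $\Gamma_\emptyset$ is the usual sutured decomposition. If $L$ meets $S$, we carry its strands across the cut on product $1$--handles and call the resulting manifold $\Yh$. If not, $\Yh=Y'$. Write $X(L;\Gamma_J)$ for the complex of $L$ in $(\Yh,\Gamma_J)$, and put
\[
J\preceq J' \iff |J\cap[i]|\le |J'\cap[i]|\ \text{ for all } i.
\]
We normalize the Alexander grading $k$ so that the extremal summand has $k=0$.

\begin{thmA}[Decomposition]
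For every framed link $L\subset(Y,\Gamma)$, and for suitable multi-diagrams, there is a splitting of filtered vector spaces $X(L)=\bigoplus_{J\subseteq[n]}X_J$ such that:
\begin{enumerate}
\item the differential maps $X_J$ into $\bigoplus_{J'\succeq J}X_{J'}$;
\item with the induced differential, $X_J$ is isomorphic to $X(L;\Gamma_J)$ as a filtered complex;
\item if $L\cap S=\emptyset$, then $\bigoplus_{|J|=k}X_J$ is the summand of $X(L)$ in Alexander grading $k$.
\end{enumerate}
\end{thmA}

The theorem of Grigsby and Wehrli is the case $k=0$ of (3). We obtain it as an isomorphism of complexes, without assuming that $Y$ is strongly balanced or that $S$ is connected (Corollary~\ref{cor:outer}). For the other gradings we get, even when $L=\emptyset$, a spectral sequence
\[
\bigoplus_{|J|=k}SFH(Y',\Gamma_J)\ \Longrightarrow\ SFH^k(Y,\Gamma).
\]
For instance, every Alexander grading of the knot Floer homology of a knot is the limit of a spectral sequence starting from sutured Floer groups of a Seifert surface complement.

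The strongest statement one could hope for is a direct sum decomposition with no hypothesis on $L$. This fails in two ways. In the middle gradings, the maps between the pieces can be nonzero (Example~\ref{ex:nonsplit}). When $L$ meets $S$, even the extremal splitting of $SFH(Y)$ need not lift to $X(L)$ (Example~\ref{ex:meet}). What survives is the following. The product handles can be attached in two kinds of position, giving links $\Lin$ and $\Lte$ whose complexes both have homology $SFH(Y',\Gamma_\emptyset)$.

\begin{thmB}[Links meeting the surface]
There are filtered chain maps
\[
X(\Lin)\longrightarrow X(L)\longrightarrow X(\Lte)
\]
which induce on homology the inclusion of, and the projection onto, the extremal summand of $SFH(Y,\Gamma)$.
\end{thmB}

Now let $\bL$ be a link in the thickened annulus $A\times I$, meeting a vertical disk in $n$ points. Cutting along the disk, and bending the loose ends up or down according to $J$, gives $2^n$ balanced tangles $T_J$. The cutting theorem of \cite{GW2,GW3} says that the filtered complex $\cF(T_\emptyset)$ is a summand of $\cF(\bL)$. The other tangles account for the rest.

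\begin{thmC}[Cutting]
The summand of $\cF(\bL)$ in Alexander grading $k$ is an iterated mapping cone of filtered complexes $X_J$ with $|J|=k$. From $E^2$ on, the spectral sequence of $X_J$ agrees with that of $\cF(T_J)$ up to a shift. No cancellation between the pieces takes place on $E^1$.
\end{thmC}

The closest earlier work, after \cite{GW3} and Juh\'asz's decomposition theorem \cite{Juh2}, is in bordered Floer theory. Zarev's pairing theorem \cite{Zar1} expresses $SFH$ in all gradings as a tensor product of $A_\infty$ modules, and gives another proof of Juh\'asz's theorem. The sutures $\Gamma_J$ are made from his elementary dividing sets \cite{Zar2}, and our Heegaard diagrams are modeled on his. Lipshitz, Ozsv\'ath and Thurston \cite{LOT} proved a pairing theorem for polygons; see \cite{VVW} for the sutured setting. The use of Lefschetz thimbles of a branched cover of the disk to parametrize a surface comes from Auroux \cite{Aur} and Auroux--Grigsby--Wehrli \cite{AGW1}. For $L=\emptyset$, our filtration is a Heegaard-diagram analogue of the spectral sequence of an exceptional collection \cite{Sei}. That case can presumably also be extracted from Zarev's pairing theorem, although we have not found it stated. On the Khovanov page alone, Hochschild homology gives a different cutting formula \cite{AGW2,BPW}.

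Our proof uses no pairing theorem and no degeneration of complex structures. The ordering of the arcs forces the relevant domains to vanish near the cut, so the moduli spaces to be compared are the same. We do not give a formula for the maps between different pieces $X_J$.

Here is an outline.
\begin{itemize}
\item Section~\ref{sec:not} collects conventions and the facts about $X(L)$ that we use.
\item Section~\ref{sec:filter} constructs the filtration for a class of multi-diagrams.
\item Section~\ref{sec:decomp} proves Theorems~\ref{thm:main} and~\ref{thm:meet} and gives the examples.
\item Section~\ref{sec:nat} proves Theorem~\ref{thm:cut}.
\end{itemize}

\section{Definitions and Notation Conventions}\label{sec:not}

Coefficients are in $\Z_2$. We treat the sutures $\Gamma$ as curves dividing $\partial Y$ into $R_+(\Gamma)$ and $R_-(\Gamma)$, and assume that none of $Y$, $R_+$, $R_-$ has a closed component. We call $(Y,\Gamma)$ \emph{balanced} if $\chi(R_+)=\chi(R_-)$. If this equality holds in total but fails on some component of $Y$, then Heegaard diagrams have no generators and all complexes below are zero.

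Let $L\subset Y$ have $\ell$ components, with framings $\lambda_i$ and meridians $\mu_i$. For $\e\in\{0,1,\infty\}^\ell$, let $Y_\e$ be the surgery with slope $\lambda_i$, $\lambda_i+\mu_i$ or $\mu_i$ according as $\e_i$ is $0$, $1$ or $\infty$.

\begin{definition}\cite[Sec.~4]{GW1}
Join the components of $L$ to $R_+$ by disjoint arcs, and take a sutured Heegaard diagram for the complement of this bouquet. Adding curves for the surgery slopes and taking small Hamiltonian translates gives a \emph{multi-diagram} $(\Sigma,\ba,\bb_\bullet)$ for $L$, in which $(\Sigma,\ba,\bb_\e)$ represents $Y_\e$.
\end{definition}

The surface $\Sigma$ is oriented like $R_\pm$, and compressing it along $\ba$ gives $R_-$. The definition makes sense for unbalanced manifolds too. Domains have multiplicity zero along $\partial\Sigma$. A domain is \emph{periodic} if its boundary is a linear combination of whole curves, and a collection of curves is \emph{admissible} if its only nonnegative periodic domain is zero. As usual, the translates are chosen so that $\bb_\bullet$ is admissible on its own.

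An admissible multi-diagram in a balanced manifold defines the \emph{full complex} $\bigoplus_\e CF(\ba,\bb_\e)$. Its subquotient indexed by $\{0,1\}^\ell$ is $X(L)$. We filter $X(L)$ by the subcomplexes $F_p$ on which $|\e|=\sum\e_i\ge p$, so that $E^1=\bigoplus_\e SFH(Y_\e)$. We use three known facts.

\begin{enumerate}
\item[(F1)] The differential is nondecreasing in each $\e_i$. The coefficient of $\y$ in the differential of $\x$ counts rigid holomorphic polygons with one edge on $\ba$, running from $\x$ to $\y$, and with the canonical generators at all $\beta$--$\beta$ corners. We work in the cylindrical setting \cite[Sec.~10]{Lip}, where the fibers of the projection to $\Sigma$ are holomorphic. Hence the domain of a holomorphic polygon is nonnegative, and the polygon projects into the union of the closed support of its domain and its corner points.

\item[(F2)] Consider a subquotient of the full complex indexed by a product of intervals in $\{0,1,\infty\}$. If one factor is all of $\{0,1,\infty\}$, it is acyclic \cite[proof of Thm.~4.1]{OS}, \cite[Prop.~4.1]{GW1}. So the part of the differential that changes one coordinate from $\{0,1\}$ to $\infty$ is a quasi-isomorphism. Composing these maps gives $H_*(X(L))\cong SFH(Y)$. Using only the coordinates of a sublink $L_2$ shows that $X(L_1\cup L_2)$, filtered by the $L_1$ coordinates alone, has the same spectral sequence as $X(L_1)$.

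\item[(F3)] Two multi-diagrams for $L$ are related by a chain map of full complexes which is nondecreasing in $\e$ and restricts at each vertex to the usual Spin$^c$--preserving homotopy equivalence \cite[Sec.~7]{Rob2}, \cite[Sec.~3.1]{GW3}. Thus the filtered homotopy type of $X(L)$ depends only on $L$, compatibly with the Spin$^c$ decomposition of $H_*(X(L))\cong SFH(Y)$.
\end{enumerate}

A Spin$^c$ structure $\s$ on $(Y,\Gamma)$ is represented by a unit vector field $v$ equal to the standard field $v_0$ on $\partial Y$ \cite[Sec.~4]{Juh1}. Let $S$ be a properly embedded oriented surface with $\partial S$ transverse to $\Gamma$, and let $\nu$ be its positive unit normal. Then $v_0\ne\pm\nu$ along $\partial S$.

\begin{definition}
For generic $v$, let $v^T$ be the projection of $v|_S$ to $TS$. The \emph{Alexander grading} of $\s$ is
\[
k_S(\s)=-\sum_{p\in S,\ v(p)=-\nu(p)}\operatorname{ind}_p(v^T).
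\]
We write $SFH^k(Y)$ for the part of $SFH(Y)$ with $k_S=k$. If $L\cap S=\emptyset$, then $S$ lies in every $Y_\e$, and $X^k(L)$ is defined in the same way.
\end{definition}

This is a signed count of the points where $v=-\nu$, so it depends only on $\s$. Recall that $\s$ is \emph{outer} if $v$ can be chosen to avoid $-\nu$ on $S$ \cite[Defn.~1.1]{Juh2}. For connected $S$ this means $k_S(\s)=0$.

To compare with \cite{GW3}, suppose $Y$ is strongly balanced and $t$ trivializes $v_0^\perp$. Up to a boundary term, $\langle c_1(\s,t),[S]\rangle$ is the sum of the indices of $v^T$ where $v=\nu$ minus the sum where $v=-\nu$. The total index of $v^T$ does not depend on $\s$. Together with \cite[Lem.~3.10]{Juh2}, this gives $\langle c_1(\s,t),[S]\rangle=c(S,t)+2k_S(\s)$. So $k_S$ is the Alexander grading of \cite{GW3}, shifted by $\frac12c(S,t)$.

\section{Filtering the Link Surgeries Complex}\label{sec:filter}

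This section concerns only Heegaard diagrams. The topology will be supplied in Section~\ref{sec:decomp}.

\begin{definition}\label{def:slit}
A \emph{slit multi-diagram} is a multi-diagram $\cH=(\Sigma,\ba,\bb_\bullet)$ with distinguished curves $\alpha_1,\dots,\alpha_n\in\ba$ and disjoint oriented embedded arcs $z_1,\dots,z_m\subset\Sigma$, such that:
\begin{enumerate}
\item each $z_j$ starts on $\partial\Sigma$, ends either on $\partial\Sigma$ or in the interior, and meets no curves other than $\alpha_1,\dots,\alpha_n$;
\item each $\alpha_i$ crosses $z=\bigcup z_j$ exactly twice, once in each direction, and on two different arcs;
\item along each $z_j$ the indices of the curves crossed are increasing.
\end{enumerate}
\end{definition}

Label the two sides of $z$ so that $z$ points to the left of a path crossing from the $+$ side to the $-$ side. Let $a_i^\pm$ be the arc of $\alpha_i-z$ with both ends on the $\pm$ side. For a generator $\x$, put
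\[
J(\x)=\{i\in[n]: \text{the point of $\x$ on $\alpha_i$ lies on $a_i^-$}\},
\]
and let $X_J$ be the span of the generators with $J(\x)=J$.

Let $\Sigma_0$ be the complement of a thin neighborhood of $z$. Set $\ba^\circ=\ba-\{\alpha_1,\dots,\alpha_n\}$ and $\cH_0=(\Sigma_0,\ba^\circ,\bb_\bullet)$. For $J\subseteq[n]$, build a multi-diagram $\cH_J$ from $\cH_0$ as follows. Select the arc $a_i^-$ for $i\in J$ and the arc $a_i^+$ for $i\notin J$. Attach an oriented band to $\partial\Sigma_0$ at the two ends of each selected arc, and close the arc up along the core of the band to a new $\alpha$--curve. The unselected arcs are discarded.

\begin{proposition}\label{prop:filter}
If $\cH_0$ is admissible, then so are $\cH$ and all $\cH_J$. For suitable almost complex structures the following hold, both for the $\{0,1\}^\ell$ complexes and for the full complexes.
\begin{enumerate}
\item The differential of $\cH$ maps $X_J$ into $\bigoplus_{J'\succeq J}X_{J'}$.
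\item With the induced differential, $X_J$ is the complex of $\cH_J$.
\item If every $z_j$ ends on $\partial\Sigma$, then the differential preserves $|J|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cD$ be the domain of a polygon from $\x$ to $\y$ in $\cH$. For $0\le i\le n$, let $d_{j,i}$ be its multiplicity on the part of $z_j$ that comes after all crossings of index at most $i$ and before all others. By Definition~\ref{def:slit}, these parts cover $z-\ba$, and $d_{j,0}=0$.

The boundary of $\cD$ on $\alpha_i$ is a $1$--chain from the point of $\x$ to the point of $\y$. If it crosses $z_j$ with coefficient $u$, measured from the $+$ side to the $-$ side, then the multiplicity of $\cD$ along $z_j$ increases there by $u$. The two coefficients on $\alpha_i$ add up to the net flow from $a_i^+$ to $a_i^-$, which is $1_{J(\y)}(i)-1_{J(\x)}(i)$. No other curves cross $z$, so
\begin{equation}\label{eq:key}
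\sum_{j=1}^m d_{j,i}=|J(\y)\cap[i]|-|J(\x)\cap[i]|\qquad(0\le i\le n).
\end{equation}
For a periodic domain the same equation holds with right side zero.

It follows that a nonnegative periodic domain of $\cH$ vanishes along $z$. Its boundary therefore involves no $\alpha_i$, and it is a periodic domain of $\cH_0$. In $\cH_J$, the regions on both sides of the core of a band touch the boundary, so every domain vanishes on the bands. Hence every periodic domain of $\cH_J$ is one of $\cH_0$. This proves admissibility.

If $\cD$ contributes to the differential, the left side of \eqref{eq:key} is nonnegative. This gives (1). If all $z_j$ end on $\partial\Sigma$, then all $d_{j,n}$ vanish, which gives (3).

For (2), choose regular almost complex structures for $\cH$. For $\cH_J$, restrict them to $\Sigma_0$ and extend over the bands. The generators of $\cH_J$ are exactly those of $\cH$ with $J(\x)=J$, since no $\beta$--curve meets the bands or the neighborhood of $z$. The canonical $\beta$--$\beta$ generators are also the same.

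Take a holomorphic polygon in $\cH$ with $J(\x)=J(\y)=J$. By \eqref{eq:key} and nonnegativity, every $d_{j,i}$ is zero. By (F1), the polygon lies over the interior of $\Sigma_0$. Its boundary arc on $\alpha_i$ starts on the selected arc and cannot cross $z$, so it stays on the selected arc. Thus it is a holomorphic polygon in $\cH_J$. Conversely, a holomorphic polygon in $\cH_J$ avoids the bands by (F1), so it is one in $\cH$. The linearized operators of corresponding polygons agree. In particular the structures chosen for $\cH_J$ are regular, and the two differentials count the same curves.
\end{proof}

\begin{remark}\label{rmk:reverse}
Suppose instead that every $z_j$ ends on $\partial\Sigma$, but may start in the interior. Counting from the terminal points gives
\[
\sum_jd_{j,i}=|J(\x)-[i]|-|J(\y)-[i]|.
\]
The proof then goes through with the order in (1) replaced by the condition $|J'-[i]|\le|J-[i]|$ for all $0\le i\le n$. In this case $X_\emptyset$ is a subcomplex. In Proposition~\ref{prop:filter} it is a quotient complex.
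\end{remark}

The admissibility hypothesis can be arranged by the standard winding argument (cf.\ \cite[Prop.~3.15]{Juh1}). We include it because our $\cH_0$ will be unbalanced.

\begin{lemma}\label{lem:adm}
Any multi-diagram $(\Sigma_0,\ba^\circ,\bb_\bullet)$ can be made admissible by applying one ambient isotopy of $\Sigma_0$ to all the $\beta$--curves.
\end{lemma}

\begin{proof}
Take disjoint properly embedded arcs forming a basis of $H_1(\Sigma_0,\partial\Sigma_0)$, and replace each arc by two parallel copies $\delta,\delta'$. Make finger moves of the $\beta$--curves along these copies, in opposite directions. We can arrange that, starting from one end of $\delta$ or from the opposite end of $\delta'$, all $\alpha$--crossings come before all $\beta$--crossings.

Let a nonnegative periodic domain have $\alpha$--boundary $c$. Its multiplicities on $\delta$ and $\delta'$ just after the $\alpha$--crossings are $c\cdot\delta$ and $-c\cdot\delta$, in some order. So $c\cdot\delta=0$ for every $\delta$, and $[c]=0$ in $H_1(\Sigma_0)$. The curves $\ba^\circ$ are linearly independent, since $R_-$ has no closed component. Hence $c=0$. The domain is then periodic for $\bb_\bullet$ alone, so it is zero.
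\end{proof}

\section{Surface decompositions}\label{sec:decomp}

\subsection{Background and statement of theorem}\label{sub:setup}

Let $(Y,\Gamma)$ be balanced. Call a properly embedded oriented surface $S$ \emph{good} if it has no closed components, $\partial S$ is transverse to $\Gamma$, and every component of $\partial S$ meets $\Gamma$. Identify a neighborhood of $S$ with $S\times[-1,1]$, so that $\nu=\partial_t$ and $\Gamma$ is a product in this neighborhood. Put
\[
Y'=Y-(S\times(-1,1)),\qquad S_+=S\times\{-1\},\qquad S_-=S\times\{1\}.
\]
Let $Z_1,\dots,Z_m$ be the arcs of $\partial S\cap R_+(\Gamma)$. Orient them so that $\nu$, followed by the direction of $Z_j$, orients $R_+$ positively. This is the reverse of the orientation of $\partial S$ for every $j$.

\begin{definition}\label{def:arcs}
An \emph{ordered arc system} on $S$ is a sequence of disjoint properly embedded arcs $\gamma_1,\dots,\gamma_n$ such that:
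\begin{enumerate}
\item the endpoints of each $\gamma_i$ lie on two different arcs $Z_j$;
\item along each $Z_j$ the indices of the endpoints are increasing;
\item cutting $S$ along all the $\gamma_i$ gives disks, each containing exactly one arc of $\partial S\cap R_-(\Gamma)$.
\end{enumerate}
\end{definition}

By (3), $n=m-\chi(S)$.

\begin{lemma}\label{lem:arcs}
Let $S$ be good. If each component of $S$ either meets $\Gamma$ at least four times or is a disk meeting it twice, then $S$ has an ordered arc system.
\end{lemma}

\begin{proof}
Systems on different components can be concatenated, and a disk with $m=1$ has the empty system. So let $S$ be connected with $m\ge2$. Let it have genus $g$ and $b$ boundary circles, containing $m_1,\dots,m_b$ of the arcs $Z_j$.

Write a permutation of $[m]$ with cycle lengths $m_1,\dots,m_b$ as a product of $m-b$ transpositions. Append $b-1$ squares of transpositions connecting the cycles, and then $g$ further squares. This is a transitive sequence of $m+b+2g-2=n$ transpositions. It defines a connected simple branched cover of the disk, of genus $g$, whose boundary circles have degrees $m_1,\dots,m_b$. We may therefore identify the cover with $S$ so that $\bigcup Z_j$ is the preimage of one boundary arc $Z$.

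Join the branch points to $Z$ by disjoint paths, numbered in the order of their feet along $Z$. Let $\gamma_i$ be the component of the preimage of the $i$th path that contains the ramification point. Conditions (1) and (2) are immediate. The cover is trivial over the complement of the paths, and the other components of their preimages are slits with one free end. This gives (3).
\end{proof}

Any surface without closed components can be made to satisfy the hypothesis of Lemma~\ref{lem:arcs} by finger moves near $\partial Y$. From now on $S$ is good and an ordered arc system is fixed.

Let $P\subset S$ be a thin collar of $\bigcup Z_j$. For $J\subseteq[n]$, let $P_J$ be the union of $P$ with thin neighborhoods of the arcs $\gamma_i$, $i\in J$. Define sutures $\Gamma_J$ on $Y'$ by
\[
R_+(\Gamma_J)=(R_+(\Gamma)\cap Y')\ \cup\ (P_{[n]-J}\times\{-1\})\ \cup\ (P_J\times\{1\}).
\]
By Definition~\ref{def:arcs}(3), $P_{[n]}$ is all of $S$ except for a collar of $\partial S\cap R_-(\Gamma)$. So $(Y',\Gamma_\emptyset)$ is the sutured decomposition along $S$, and $(Y',\Gamma_{[n]})$ is the decomposition along $-S$.

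Now let $L$ be a framed link transverse to $S$. In each component of $S$ that meets $L$, choose a small half-disk centered at the terminal point of some $Z_j$ and disjoint from the $\gamma_i$. Let $\Delta$ be the union of these half-disks. Isotope $L$ so that it meets $S\times[-1,1]$ in segments $\{p\}\times[-1,1]$ with $p\in\Delta$. Then $L$ lies in
\[
\Yh=Y'\cup(\Delta\times[-1,1]).
\]
The sutures $\Gamma_J$ cross each copy of each half-disk in a single arc. So the components of $\Delta\times[-1,1]$ are product $1$--handles, and we extend $\Gamma_J$ over them accordingly. In particular $SFH(\Yh,\Gamma_J)\cong SFH(Y',\Gamma_J)$. If $L\cap S=\emptyset$, then $\Delta=\emptyset$ and $\Yh=Y'$. Let $X(L;\Gamma_J)$ be the complex of $L\subset(\Yh,\Gamma_J)$.

\begin{theorem}[Decomposition]\label{thm:main}
Let $L$ be any framed link in a balanced sutured manifold $(Y,\Gamma)$, and let $S$ be a good surface with an ordered arc system of $n$ arcs. For suitable admissible multi-diagrams there is a splitting of filtered vector spaces $X(L)=\bigoplus_{J\subseteq[n]}X_J$ such that:
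\begin{enumerate}
\item the differential maps $X_J$ into $\bigoplus_{J'\succeq J}X_{J'}$;
\item with the induced differential, $X_J$ is isomorphic to $X(L;\Gamma_J)$ as a filtered complex;
\item if $L\cap S=\emptyset$, then $X^k(L)=\bigoplus_{|J|=k}X_J$, and this is a direct summand of $X(L)$.
\end{enumerate}
\end{theorem}

Listing the subsets in any order that extends $\preceq$ exhibits $X(L)$ as an iterated mapping cone of filtered chain maps between the pieces.

\subsection{Surface multi-diagrams}

\begin{proposition}\label{prop:diagram}
There is a slit multi-diagram $\cH$ for $L\subset(Y,\Gamma)$ such that $\cH_0$ is admissible and each $\cH_J$ is a multi-diagram for $L\subset(\Yh,\Gamma_J)$. If $\Delta=\emptyset$, all the slits end on $\partial\Sigma$.
\end{proposition}

\begin{proof}
Define sutures $\Gamma_0$ on $\Yh$ in the same way as $\Gamma_J$, but using $P$ on both copies of $S$. This sutured manifold is unbalanced if $n>0$. Because $S$ is good, every component of $R_\pm(\Gamma_0)$ contains a piece of $R_\pm(\Gamma)$ that touches the sutures. So there are no closed components, and we can choose a multi-diagram $\cH_0=(\Sigma_0,\ba^\circ,\bb_\bullet)$ for $L\subset(\Yh,\Gamma_0)$. Choose it with the bouquet ending in $R_+(\Gamma)\cap Y'$, and make it admissible by Lemma~\ref{lem:adm}.

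The surface $R_-(\Gamma_0)$ is obtained by compressing $\Sigma_0$ along $\ba^\circ$. The copies of $\gamma_i-P$ in $S_\pm$ are properly embedded arcs in $R_-(\Gamma_0)$. After moving the scars of the compressions off these arcs, we can lift them to disjoint arcs $a_i^\pm\subset\Sigma_0-\ba^\circ$.

Let $z_j\subset S$ be the part outside $\Delta$ of the arc which is parallel to $Z_j$ and bounds $P$, oriented like $Z_j$. The arcs $z_j\times\{\pm1\}$ lie in $\Gamma_0$, which we identify with $\partial\Sigma_0$. We recover $Y$ from $\Yh$ by gluing in $(S-\Delta)\times[-1,1]$ in three steps.
\begin{enumerate}
\item Glue in $(P-\Delta)\times[-1,1]$. This is a product sutured manifold over the rectangles $z_j\times[-1,1]$, and it is attached along strips parallel to the sutures. On the diagram, we glue these rectangles to $\Sigma_0$, obtaining a surface $\Sigma$. A rectangle is glued along three sides if $z_j$ ends at $\Delta$, and along two sides otherwise.
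\item Glue in $(P_{[n]}-P)\times[-1,1]$. This consists of $n$ two-handles attached to $R_-$. The $i$th attaching curve $\alpha_i$ is the union of $a_i^+$, $a_i^-$ and two segments crossing the rectangles.
\item Glue in the rest. By Definition~\ref{def:arcs}(3), it consists of balls, each attached along one disk in $R_-$. This does not change the sutured manifold.
\end{enumerate}
All three steps take place away from the bouquet. Hence
\[
\cH=(\Sigma,\ \ba^\circ\cup\{\alpha_1,\dots,\alpha_n\},\ \bb_\bullet)
\]
is a multi-diagram for $L\subset(Y,\Gamma)$. By Definition~\ref{def:arcs}(1) and (2), the arcs $z_j\times\{0\}$ satisfy Definition~\ref{def:slit}. By our orientation of $Z_j$, the $+$ side of $z$ is the side of $S_+$.

Finally consider $\cH_J$. Adding a band at the ends of a selected arc $a$ attaches a product $1$--handle to $(\Yh,\Gamma_0)$. The new $\alpha$--curve attaches a $2$--handle which runs over this $1$--handle once. Together the two handles form a thickened half-disk attached along $a$, whose outer edge lies in $R_+$ and whose two faces lie in $R_-$. So the manifold is unchanged, and a neighborhood of $a$ is transferred from $R_-$ to $R_+$. Doing this for all selected arcs turns $\Gamma_0$ into $\Gamma_J$.
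\end{proof}

Next we compute Alexander gradings in this diagram. A generator $\x$ of $\cH$ with $J(\x)=J$ is also a generator of $\cH_J$, and we write $\s_J(\x)$ for its Spin$^c$ structure there. The half-disks $\Delta$ are product disks in $(\Yh,\Gamma_J)$, so they define a grading $k_\Delta$.

\begin{lemma}\label{lem:grading}
If $\Delta=\emptyset$, then every generator, at every vertex $\e$, has $k_S(\s(\x))=|J(\x)|$. Moreover, $\s(\x)$ is outer if and only if $J(\x)=\emptyset$.

For general $\Delta$, a generator at the vertex $(\infty,\dots,\infty)$ with $J(\x)=J$ has
\[
k_S(\s(\x))=|J|+k_\Delta(\s_J(\x)).
\]
\end{lemma}

\begin{proof}
Choose a Morse function on the $\e$--surgery of $(\Yh,\Gamma_0)$ inducing $(\Sigma_0,\ba^\circ,\bb_\e)$, and extend it over the three steps in the preceding proof. We can do this so that its gradient is tangent to $(S-\Delta)\times\{0\}$ and has exactly $n$ zeros $c_1,\dots,c_n$ there, at the centers of the $2$--handles. Near $c_i$ the function is $u^2-w^2+t^2$ plus a constant, where $u$ is a coordinate along $\gamma_i$ and $w$ is a transverse coordinate in $S$.

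The structure $\s(\x)$ is represented by the gradient, modified near the flow lines through the points of $\x$. We may take the flow line from $c_i$ to leave in the direction $-\nu$ if $i\notin J(\x)$, and in the direction $\nu$ if $i\in J(\x)$. Near $c_i$, the modification changes only the $t$--component of the field, making it point against this flow line. So at $c_i$ the new field is $\nu$ in the first case and $-\nu$ in the second. The tangential part of the field has no other zeros on $S-\Delta$, and it has index $-1$ at each $c_i$. Thus $S-\Delta$ contributes exactly $|J(\x)|$ to $k_S$.

If $\Delta=\emptyset$, this proves the formula. If also $J(\x)=\emptyset$, the field avoids $-\nu$, so $\s(\x)$ is outer. Conversely, outer structures have $k_S=0$.

In general, the same Morse function on $(\Yh,\Gamma_0)$ extends over the handles defining $\cH_J$. The fields representing $\s(\x)$ and $\s_J(\x)$ then agree over $\Delta$, which contributes $k_\Delta(\s_J(\x))$.
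\end{proof}

\subsection{Proof of the decomposition theorem, and consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:filter} to the diagram of Proposition~\ref{prop:diagram}. The identification of generators preserves $\e$, so this gives (1) and (2). Part (3) follows from Proposition~\ref{prop:filter}(3) and Lemma~\ref{lem:grading}.
\end{proof}

We first recover \cite[Thm.~4.5]{GW3}, with fewer hypotheses.

\begin{corollary}\label{cor:outer}
Let $S$ be a decomposing surface in a balanced sutured manifold, disjoint from $L$ and without closed components. Suppose that, for each component $V$ of $R_\pm(\Gamma)$, the closed components of $S\cap V$ are parallel oriented boundary-coherent curves in the sense of \cite{Juh2}. Then, for suitable multi-diagrams, the complex of $L$ in the decomposed manifold is isomorphic to the summand of $X(L)$ generated by the outer Spin$^c$ structures.
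\end{corollary}

\begin{proof}
By \cite[Lem.~4.5]{Juh2}, an isotopy near $\partial Y$ makes $S$ good without changing the decomposed manifold or the set of outer structures.

If a component of $S$ now meets $\Gamma$ only twice, make one more finger move of the kind used in that lemma. Near an endpoint of $Z_j$, push a small piece of $Z_j$ in the direction $-\nu$ and across $\Gamma$. The finger runs through the part of $R_+$ that is joined to $S_+$ in the decomposition, so the decomposed sutures change only by an isotopy. At the moment of tangency with $\Gamma$ we have $\nu=v_0$. Thus $\nu$ never equals $-v_0$ on $\partial S$, and the outer structures do not change either.

Now Lemma~\ref{lem:arcs} applies. By Theorem~\ref{thm:main} and Lemma~\ref{lem:grading}, the outer summand is $X_\emptyset\cong X(L;\Gamma_\emptyset)$.
\end{proof}

\begin{corollary}\label{cor:pages}
For each $k$ there is a spectral sequence from $\bigoplus_{|J|=k}SFH(Y',\Gamma_J)$ to $SFH^k(Y,\Gamma)$. For every framed link $L$ and every $N\ge1$,
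\[
\sum_{r=1}^N\dim E^r(X(L))\ \le\ \sum_{J\subseteq[n]}\ \sum_{r=1}^N\dim E^r(X(L;\Gamma_J)).
\]
If $L\cap S=\emptyset$, the same inequality holds for $X^k(L)$, summing only over $|J|=k$.
\end{corollary}

\begin{proof}
For the first claim, take $L=\emptyset$ and filter by $\sum_i|J\cap[i]|$. This weight increases strictly along the order $\preceq$.

For the inequalities, write the differential of a filtered complex $C$ as $\sum_iD_i$, where $D_i$ raises $|\e|$ by $i$. Give $C_N=C\otimes\Z_2[U]/(U^N)$ the differential $\sum_iU^iD_i$. A finite filtered complex over a field is a direct sum of complexes with one or two generators. Checking on these summands shows that
\[
\dim H_*(C_N)=\sum_{r=1}^N\dim E^r(C).
\]
By Theorem~\ref{thm:main}, $X(L)_N$ is an iterated extension of the complexes $X(L;\Gamma_J)_N$, and likewise in each grading. The dimension of homology is subadditive under extensions.
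\end{proof}

The next two examples show that all $2^n$ pieces are needed, and that the extensions need not split.

\begin{example}
Let $S$ be any connected surface with an ordered arc system. Take $Y=S\times S^1$, with sutures of the form $\{\mathrm{point}\}\times S^1$ through the endpoints of the $Z_j$. In $(Y',\Gamma_J)$, the disks swept out by the arcs $\gamma_i$ are product disks. They cut the manifold into balls with one suture each, so $SFH(Y',\Gamma_J)\cong\Z_2$ for every $J$. On the other hand, $\dim SFH(Y)=2^{m-\chi(S)}=2^n$ by \cite{HKM}. So the spectral sequences of Corollary~\ref{cor:pages} collapse, and every piece survives.
\end{example}

\begin{example}\label{ex:nonsplit}
Let $Y$ be a ball with three parallel sutures, so that $R_+$ consists of a cap and an annulus. Let $S$ be a disk crossing each suture twice. Let $Z_1$ be its arc in the cap, and take $\gamma_1,\gamma_2$ joining $Z_1$ to the other two arcs. If $|J|=1$, then $R_+(\Gamma_J)$ is a single disk on each of the two balls of $Y'$. So $SFH(Y',\Gamma_{\{1\}})$ and $SFH(Y',\Gamma_{\{2\}})$ both have dimension one. But $Y$ is irreducible and not taut, so $SFH(Y)=0$ by \cite[Prop.~9.18]{Juh1}. The map between the two pieces is therefore an isomorphism on homology.
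\end{example}

\subsection{Links that meet the surface}

Let $\Lte$ denote the link $L$ in $(\Yh,\Gamma_\emptyset)$, constructed as in Section~\ref{sub:setup}. Let $\Lin$ be the result of the same construction with $\Delta$ centered at initial points of the arcs $Z_j$. Both $X(\Lin)$ and $X(\Lte)$ have homology $SFH(Y',\Gamma_\emptyset)$. The filtration of a complex induces a filtration on its homology, which we also denote by $F_p$.

\begin{theorem}[Links meeting the surface]\label{thm:meet}
There are filtered chain maps
\[
X(\Lin)\xrightarrow{\ \iota\ }X(L)\xrightarrow{\ \pi\ }X(\Lte)
\]
such that $\iota_*$ is injective with image $SFH^0(Y)$, and $\pi_*$ is surjective with kernel $\bigoplus_{k>0}SFH^k(Y)$. In particular $\pi\iota$ is a quasi-isomorphism, and for every $p$
\[
\dim F_pH_*(X(\Lin))\ \le\ \dim\big(F_pSFH(Y)\cap SFH^0(Y)\big)\ \le\ \dim F_pH_*(X(\Lte)).
\]
If $L\cap S=\emptyset$, then $\Lin=\Lte$ and we can take $\pi\iota$ to be the identity.
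\end{theorem}

\begin{proof}
With $\Delta$ at terminal points, $X_\emptyset=X(\Lte)$ is a quotient complex of $X(L)$ by Theorem~\ref{thm:main}. Let $\pi$ be the projection. With $\Delta$ at initial points, the construction of Proposition~\ref{prop:diagram} gives slits as in Remark~\ref{rmk:reverse}, so $X_\emptyset=X(\Lin)$ is a subcomplex. Let $\iota$ be the inclusion. By (F3) we may regard both maps as involving the same complex $X(L)$, without disturbing the Alexander decomposition of its homology. If $\Delta=\emptyset$, the two diagrams can be taken to coincide, and then $\pi\iota$ is the identity.

The projection and the inclusion are defined on the full complexes and preserve $\e$. Hence they commute with the quasi-isomorphisms of (F2), and we may compute $\pi_*$ and $\iota_*$ at the vertex $(\infty,\dots,\infty)$.

At this vertex the complex splits according to $k_S$, compatibly with its filtration by $J$. By Lemma~\ref{lem:grading}, the piece indexed by $J$ has homology $SFH(\Yh,\Gamma_J)$, graded by $|J|+k_\Delta$. This homology is supported where $k_\Delta=0$, by Theorem~\ref{thm:main}(3) applied to the product disks $\Delta$ and the empty link. So the piece $J=\emptyset$ has homology only in grading $0$, and the other pieces have homology only in positive gradings. The statements about $\iota_*$ and $\pi_*$ follow from the long exact sequences. The inequalities hold because both maps are filtered, and both $\iota_*$ and $\pi_*|_{SFH^0(Y)}$ are injective.
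\end{proof}

If every component of $L$ has algebraic intersection number zero with $S$, one can tube $S$ along $L$ to a homologous surface that misses $L$, as noted in \cite{GW3}. Then $X(L)$ does split by Alexander grading. Theorem~\ref{thm:main}, applied to the tubed surface after finger moves if necessary, describes every summand. For intersection number one there may be no such splitting.

\begin{example}\label{ex:meet}
Let $Y=S^1\times D^2$, with two sutures parallel to $2\lambda+\mu$. Let $S$ be a meridian disk, so that $m=2$ and $n=1$, and let $K$ be the core with framing $\lambda$. By \cite[Prop.~9.1]{Juh3}, $SFH(Y)$ has a basis $x_0,x_1$, where $x_k$ has Alexander grading $k$.

The curve $2\lambda+\mu$ meets each of $\lambda$ and $\lambda+\mu$ once. So the surgeries $Y_0$ and $Y_1$ are product sutured manifolds, and $E^1(X(K))$ has dimension one in each of the two filtration levels. Since $\dim SFH(Y)=2$, the spectral sequence collapses and $F_1SFH(Y)$ is a line.

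Consider the involution $(\theta,\zeta)\mapsto(-\theta,\bar\zeta)$ of $S^1\times D^2$. Choosing $R_+$ to be an invariant annulus, we see that it preserves the oriented sutured manifold and the framed knot $K$. It reverses the orientation of $S$. Since $k_{-S}=n-k_S$, the automorphism it induces exchanges $x_0$ and $x_1$, and by (F3) it preserves $F_1SFH(Y)$. Therefore $F_1SFH(Y)$ is spanned by $x_0+x_1$. It follows that $X(K)$ is not a direct sum of two filtered complexes with homologies $SFH^0(Y)$ and $SFH^1(Y)$.
\end{example}

\section{Naturality of the Spectral Sequence}\label{sec:nat}

Let $A$ be an annulus, $D$ a disk and $I=[0,1]$. Write $\bS(\cdot,\cdot)$ for the sutured double-branched covers of \cite{GW1,GW2}. A diagram of a link $\bL\subset A\times I$, or of a balanced tangle $T\subset D\times I$, determines a framed link in the cover, made of the lifts of short arcs at the crossings. Its complex is denoted $\cF(\bL)$ or $\cF(T)$.

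We use the following from \cite[Sec.~5]{GW1} and \cite[Sec.~2]{GW2}. The $E^2$ pages are the annular Khovanov homology $Kh(\overline{\bL})$ and the tangle homology $Kh(\overline T)$ of the mirrors, with $|\e|$ as the unnormalized homological degree. A crossingless annular link with $c$ components has $\dim SFH=2^c$. In the complex for a tangle, a resolution contributes zero if it \emph{backtracks}, that is, contains an arc with both ends on the top or both on the bottom. Otherwise it contributes dimension $2^c$, where $c$ is its number of closed components. The homology $Kh(T)$, with the usual normalization of degrees, is unchanged by isotopy and by adding braids at the top or bottom.

Fix a diagram of $\bL$ and a vertical radial disk $B\subset A\times I$ that avoids the crossings. Suppose that $B$ meets $\bL$ in points $p_1,\dots,p_n$ at height $\frac12$. Its preimage $S\subset\bS(A\times I,\bL)$ is a good surface with $m=2$, disjoint from the surgery link. Let $\gamma_i$ be the preimage of the vertical segment from $p_i$ to the top of $B$. If the points are numbered in the direction of the arcs $Z_j$, the $\gamma_i$ form an ordered arc system, as in Lemma~\ref{lem:arcs}. Write $\cF^k(\bL)$ for the summand in Alexander grading $k$.

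\begin{definition}
Cut $A\times I$ along $B$. This gives a tangle $T$ in $D\times I$, with endpoints $p_i^\pm$ on the side faces covered by $S_\pm$. For $J\subseteq[n]$, call $p_i^+$ an \emph{up end} if $i\notin J$, and call $p_i^-$ an up end if $i\in J$. The remaining $n$ endpoints are \emph{down ends}. Let $T_J$ be the $n$--balanced tangle obtained by pushing the up ends straight to the top and the down ends straight to the bottom.
\end{definition}

The tangle $T_\emptyset$ is the one in the cutting theorem of \cite[Thm.~3.1]{GW2}.

\begin{theorem}[Cutting]\label{thm:cut}
For $0\le k\le n$, the complex $\cF^k(\bL)$ is an iterated mapping cone of filtered complexes $X_J$, indexed by the $k$--element subsets of $[n]$, such that:
\begin{enumerate}
\item $E^r(X_J)\cong E^r(\cF(T_J))$ for all $r\ge2$, up to a shift in filtration degree that is independent of $r$;
\item $\dim E^1(\cF^k(\bL))=\sum_{|J|=k}\dim E^1(X_J)$.
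\end{enumerate}
Consequently there are spectral sequences
\begin{align*}
\bigoplus_{|J|=k}Kh(\overline{T_J})\ &\Longrightarrow\ E^2(\cF^k(\bL)),\\
\bigoplus_{|J|=k}SFH(\bS(D\times I,T_J))\ &\Longrightarrow\ SFH^k(\bS(A\times I,\bL)).
\end{align*}
\end{theorem}

By \cite{GW2}, the Alexander grading on $E^2$ is the annular grading, up to an affine change of variable. So the first spectral sequence converges to annular Khovanov homology in a single annular grading.

\begin{proof}
Let $L_1$ be the surgery link of the diagram of $\bL$, and apply Theorem~\ref{thm:main} to $L_1$ and $S$. The region $R_+(\Gamma_J)$ is the preimage of the top face of $D\times I$ together with fingers reaching down to the up ends. Retracting the fingers shows that
\[
(Y',\Gamma_J)=\bS(D\times I,T_J).
\]
Thus $X_J$ is the complex of $L_1$ in this manifold.

To compare $X_J$ with $\cF(T_J)$, we choose a diagram of $T_J$. Start with the diagram of $T$ in a rectangle. Lead the up ends along disjoint paths outside the rectangle to the upper edge of a larger rectangle. Lead the down ends along disjoint paths to its lower edge, always passing under the paths of the up ends. This is a diagram of $T_J$ as a balanced tangle. Its surgery link is $L_1\cup L_2$, where $L_2$ comes from the new crossings. We index its cube by pairs $(\e,\eta)$, with $\e$ for $L_1$ and $\eta$ for $L_2$.

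Fix $\e$, and let $T_\e$ be the corresponding crossingless resolution of $T$. The subquotient of $\cF(T_J)$ with this value of $\e$ is the complex of our diagram of $(T_\e)_J$. There are two cases.
\begin{itemize}
\item Suppose some arc of $T_\e$ joins two up ends or two down ends. In $(T_\e)_J$, this arc can be pushed vertically into the top or the bottom face without meeting the rest of the tangle. So $(T_\e)_J$ has a diagram all of whose resolutions backtrack, and $E^2=0$.
\item Otherwise, $(T_\e)_J$ is the split union of a braid and an unlink. The unlink consists of the $c_\e$ closed components of $T_\e$. Orient the arcs from down ends to up ends. Then $E^2$ has dimension $2^{c_\e}$ and lies in normalized homological degree zero. The signs of the new crossings are determined by $J$, so $E^2$ lies in a single degree $|\eta|=h$ that does not depend on $\e$.
\end{itemize}
In both cases the spectral sequence for fixed $\e$ collapses at $E^2$.

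Now simplify $\cF(T_J)$ by Gaussian elimination, as in \cite{Bal}. First cancel all components of the differential that preserve $(\e,\eta)$. Then cancel components that preserve $\e$ and raise $|\eta|$ by one, until none remain. Every cancelled component preserves $\e$. So the differential stays nondecreasing in $\e$, and the spectral sequence of the $|\e|$--filtration is unchanged from $E^1$ on. The cancelled components have length zero and then length one in the filtration by $|\e|+|\eta|$. So the spectral sequence of that filtration is unchanged from $E^2$ on.

For each $\e$, the surviving generators form a basis of the $E^2$ page just computed, so they all have $|\eta|=h$. The two filtrations of the simplified complex therefore differ by the constant $h$. By (F2), the $|\e|$--filtration has the spectral sequence of $X_J$. This proves (1).

For (2), fix $\e$ again. By the two cases above, the part of $E^1(X_J)$ at this vertex has dimension $2^{c_\e}$ if every arc of $T_\e$ joins a down end to an up end, and dimension zero otherwise. This is the number of orientations of $T_\e$ that run from the down ends to the up ends. For each $i$, exactly one of $p_i^\pm$ is an up end. So these orientations are exactly the orientations of the resolution $\bL_\e$ that cross $B$ in one direction at the points of $J$ and in the other direction at the remaining points. Summing over all $J$ counts each orientation of $\bL_\e$ once. The total is $2^c$, where $c$ is the number of components of $\bL_\e$, and this is $\dim SFH(\bS(A\times I,\bL_\e))$. So (2) holds after summing over $k$. By Corollary~\ref{cor:pages} with $N=1$, it holds for each $k$.

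By (2), the short exact sequences of the filtration by $J$ remain exact on $E^1$. Hence the complex $(E^1(\cF^k(\bL)),d^1)$ is filtered, with subquotients $(E^1(X_J),d^1)$. By (1), these have homology $Kh(\overline{T_J})$, which gives the first spectral sequence. The second is that of Corollary~\ref{cor:pages}.
\end{proof}

\end{document}
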